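\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem*{theorem}{Theorem}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\cA}{\mathcal{A}}

\title{\bf Loop groups, Dimers, Cuts and Sections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We give a short proof of the theorem of Fock and Marshakov, which identifies the characteristic polynomial on a double Bruhat cell of $\widehat{PGL}(N)$ with a dimer partition function on a torus. Each Cartan generator, together with its shift operator, is read as a branch cut. The Lax matrix and the Kasteleyn matrix then come from two sections of one directed graph, and are related by Gaussian elimination. The identity is obtained exactly, for all words, and extends to the line bundles on the spectral curve. We also compare the Poisson brackets and construct a word for every Newton polygon.
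\end{abstract}

\tableofcontents

\section{Introduction}

The purpose of this paper is to explain by elementary means why two constructions of integrable systems agree. One starts from a word $u$ in the generators of the coextended double affine Weyl group. It produces a Lax matrix $\cA_u(\lambda,\bx)$ depending on cluster coordinates $\bx$, and the Hamiltonians are the coefficients of $\det(\cA_u-\mu)$. The other, due to A.~Goncharov and R.~Kenyon \cite{GK}, starts from a bipartite graph on a torus, and the Hamiltonians are the coefficients of its dimer partition function. V.~Fock and A.~Marshakov assigned a graph $\Gamma_u$ to every word and showed that the two generating functions agree up to normalisation, the coordinates $\bx$ becoming the face weights \cite[Theorem~2]{FM}.

\subsection{Earlier proofs}

A proof has to match the terms of the two functions, their signs, and their dependence on $\bx$. In \cite{FM} the torus is sliced into cylinders, the minors of each generator are compared with the dimer configurations on its slice, and the slices are glued by Grassmann integration. The signs are carried through the gluing by a quadratic form. The comparison of face monodromies, where the shift operators of the coextended group enter, is left to the reader. Later accounts of the construction can be found in \cite{GSZ,B}.

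Determinant identities of the same kind are known for more general graphs. A.~Izosimov \cite{I} proves one for perfect networks, using turning numbers and fractional Kasteleyn markings. N.~Affolter, T.~George and S.~Ramassamy \cite{AGR} use Kasteleyn theory on an annulus and a block decomposition of the Kasteleyn matrix. The most elementary argument known to us is in \cite[sect.~2]{P}, where P.~Pylyavskyy expands the characteristic polynomial in principal minors, cancels intersecting paths by Lindstr\"om's involution, and follows the cyclic order of the remaining paths. These identities are written in edge weights, so the passage to the coordinates $\bx$ still has to be added to them.

\subsection{The argument}

We replace the Thurston diagram of $u$ by a directed graph $L$ and make two observations. First, the generator $H_i(x)$ is a branch cut on the torus, with a vertical and a horizontal part. The vertical part gives the diagonal matrix in $H_i(x)$ and the horizontal part gives the shift operator. A cut creates monodromy only at its ends, so there are no face weights to compute. Second, any set of points meeting all closed directed paths of $L$ has a first return matrix $M$, and $\det(1-M)$ is the same for all such sets. For a vertical circle $M$ is $\mu^{-1}\cA_u$. For the set of black vertices the terms of $\det(1-M)$ are the dimer configurations, and their signs come out of the determinant itself. Thus we need no minors, cancellation of paths or gluing formulae, and we do not use Kasteleyn's theorem.

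The tools are classical. The invariance of $\det(1-M)$ goes back to B.~Parry and D.~Sullivan \cite{PS}, and its proof is a Schur complement. Drawing elementary matrices as networks is standard in total positivity \cite{FZ}. The passage from dimers to directed cycles is that of A.~Postnikov's perfect orientations \cite{Po}, also used in \cite{I,P}. Counting cycles by a greatest common divisor appears for the honeycomb lattice in \cite[sect.~4.2]{K}, and our cuts are the usual Dirac strings. Our contribution is the reading of $H_i(x)$ as a cut and the resulting reduction of the theorem to a change of section.

Sect.~\ref{s:def} contains the definitions. The proof consists of the three lemmas of sect.~\ref{s:cuts}, which are put together in sect.~\ref{ss:thm}. Its only outside ingredient is the description of simple closed curves on a torus. The rest of sect.~\ref{s:main} passes from generating functions to integrable systems, and sect.~\ref{s:ex} treats an example.

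\section{Words, matrices and graphs}\label{s:def}

Fix $N\geq2$ and a word $u=s_{i_1}\cdots s_{i_l}\Lambda^k$, where $k\in\mathbb Z$ and each letter is $s_i$ or $s_{\bar\imath}$ with $0\leq i<N$. The word need not be reduced. Let $\bx=(x_1,\dots,x_l)$ be nonzero numbers with $x_1\cdots x_l=1$.

\subsection{The Lax matrix}

Write $e_{pq}$ for the $N\times N$ matrix units and put
\begin{gather*}
E_i=1+e_{i,i+1},\qquad E_{\bar\imath}=1+e_{i+1,i}\qquad(0<i<N),\\
E_0=1+\lambda e_{N1},\qquad E_{\bar0}=1+\lambda^{-1}e_{1N},\qquad
\Lambda=e_{12}+\dots+e_{N-1,N}+\lambda e_{N1}.
\end{gather*}
Let $h_i(x)=h_{\bar\imath}(x)$ be the diagonal matrix whose first $i$ entries are $x$ and whose other entries are $1$. Put $H_i(x)=H_{\bar\imath}(x)=h_i(x)T_x$, where the shift operator satisfies $T_xF(\lambda)=F(x\lambda)T_x$. The \emph{Lax matrix} is
\[
\cA_u(\lambda,\bx)=H_{i_1}(x_1)E_{i_1}\cdots H_{i_l}(x_l)E_{i_l}\Lambda^k .
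\]
When moved to the right the shift operators cancel, which leaves
\begin{equation}\label{lax}
\cA_u=h_{i_1}(x_1)E_{i_1}(\lambda_1)\cdots h_{i_l}(x_l)E_{i_l}(\lambda_l)\,\Lambda(\lambda)^k,
\qquad \lambda_j=\lambda x_1\cdots x_j .
\end{equation}

\subsection{The Thurston diagram and the ladder}\label{ss:ladder}

Let the torus $\Sigma$ be glued from a rectangle with horizontal coordinate $0\leq t\leq l+2$. The \emph{Thurston diagram} of $u$ consists of $2N$ curves running across the rectangle, numbered cyclically from the top. The $p$-th grey strip lies between the curves $2p-1$ and $2p$, and the other strips are white. At $t=j$ there is a triple crossing. It involves the curves $2i-1,2i,2i+1$ if the $j$-th letter is $s_i$, and the curves $2i,2i+1,2i+2$ if it is $s_{\bar\imath}$. Over $l+1\leq t\leq l+2$ the grey strips move cyclically $k$ places down.\footnote{This direction agrees with the matrix $\Lambda$ and with \cite[sect.~4.1]{FM}. The opposite convention replaces $k$ by $-k$ in both constructions.} The graph $\Gamma=\Gamma_u$ has a black vertex at each triple point, a white vertex in each grey face, and an edge in each grey sector at a triple point.

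Shrink the grey strips to lines directed to the right, called \emph{rows}. The triple point of $s_i$ pinches the grey strip $i$ and touches the grey strip $i+1$. We draw it as a black vertex on row $i$ with a vertical \emph{rung} directed from it down to row $i+1$. For $s_{\bar\imath}$ the black vertex is on row $i+1$ and the rung goes up to row $i$. Row $0$ means row $N$, so the rungs of $s_0$ and $s_{\bar0}$ cross the horizontal side of the rectangle. The resulting directed graph is the \emph{ladder} $L$, see fig.~\ref{fig}. Denote its set of black vertices by $B$.

The grey faces correspond to the components of $L\setminus B$. A component is an arc of a row between consecutive black vertices, together with the rungs ending on this arc.\footnote{If a closed row has no black vertex, then $\Gamma$ has more white vertices than black ones and no dimer configurations, a case excluded in \cite[sect.~5.1]{FM}. To cover such words too, we put a two-valent black vertex on that row. It has one long edge instead of two, and nothing else changes.} If $b$ is the right end of the arc, we call the corresponding white vertex $w_b$ and place it just to the left of $b$. Drawing $\Gamma$ in a thin neighbourhood of $L$, we find at each black vertex $b$
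\begin{itemize}
\item one \emph{short} edge, joining $b$ to $w_b$;
\item two \emph{long} edges, leaving $b$ along the row and along the rung. Each follows $L$ towards the next black vertex $b'$ and ends at $w_{b'}$.
\end{itemize}
The faces of $\Gamma$ correspond to those of $L$, which are the pieces into which the rungs divide the white strips. The variable $x_j$ is assigned to the face $f_j$ lying just to the left of the $j$-th rung. A closed white strip without rungs, if there is one, is assigned the variable $1$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[x=2cm,y=1.7cm,>=stealth]
\draw[gray] (0,0) rectangle (5,2);
\draw[thick] (0,1.5)--(4,1.5)--(5,0.5);
\draw[thick] (0,0.5)--(4,0.5)--(4.5,0);
\draw[thick] (4.5,2)--(5,1.5);
\draw[thick,->] (3.4,1.5)--(3.6,1.5);
\draw[thick,->] (3.4,0.5)--(3.6,0.5);
\draw[thick] (1,0.5)--(1,0); \draw[thick,->] (1,2)--(1,1.5);
\draw[thick,->] (2,1.5)--(2,0.5);
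\draw[thick] (3,0.5)--(3,0); \draw[thick,->] (3,2)--(3,1.5);
\fill (1,0.5) circle (2.6pt); \node[above] at (1,0.53) {$b_1$};
\fill (2,1.5) circle (2.6pt); \node[below right] at (2,1.5) {$b_2$};
\fill (3,0.5) circle (2.6pt); \node[above] at (3,0.53) {$b_3$};
\draw[dashed] (0.5,1.94)--(4.8,1.94)--(5,2);
\draw[dashed] (1.5,1)--(1.5,1.87)--(4.8,1.87)--(5,2);
\draw[dashed] (2.5,1.8)--(4.8,1.8)--(5,2);
\node at (0.5,1.94) {$\times$}; \node[below] at (0.5,1.92) {$o_1$};
\node at (1.5,1) {$\times$};    \node[below] at (1.5,0.98) {$o_2$};
\node at (2.5,1.8) {$\times$};  \node[below] at (2.5,1.8) {$o_3$};
\draw[dotted,thick] (0.25,0)--(0.25,2); \node[below] at (0.25,0) {$P$};
\node[left] at (0,1.5) {$1$}; \node[left] at (0,0.5) {$2$};
\end{tikzpicture}
\caption{The ladder of $u=s_0s_1s_0\Lambda$ for $N=2$. The cuts are dashed, and are drawn slightly off the top side to make them visible.}\label{fig}
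\end{figure}

\subsection{The face partition function}\label{ss:face}

Orient the edges of $\Gamma$ from black to white and give them nonzero weights $A_e$. The weight of a chain $c=\sum n_ee$ is $A(c)=\prod A_e^{n_e}$, and the weight of a face is that of its clockwise boundary. (Reversing both orientations, as in \cite{FM}, gives the same face weights.) A cycle has \emph{class} $(m,n)$ if it winds $m$ times downwards and $n$ times to the right.

A \emph{dimer configuration} $D$ is a set of edges covering each vertex once. The short edges form such a configuration $D_0$, and $D-D_0$ is a cycle. If $(m,n)$ is its class, put $Q(D)=mn+m+n$, and define
\begin{equation}\label{Z}
Z(A)=\sum_D(-1)^{Q(D)}A(D).
\end{equation}
Call the weights \emph{admissible} if they are Laurent monomials in $\bx,\lambda,\mu$, the weight of each face is its variable, and at $\bx=(1,\dots,1)$ a cycle of class $(m,n)$ has weight $\lambda^m\mu^{-n}$. For admissible weights, $Z$ is the \emph{face partition function} of \cite[sect.~5.6]{FM}.

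Two admissible systems of weights differ by a gauge transformation and by an element of $H^1(\Sigma,\mathbb C^\times)$ depending only on $\bx$. Another spin structure or reference configuration changes $Q$ by an affine function of $(m,n)$. All these choices therefore replace $Z(\lambda,\mu)$ by $\alpha Z(\beta\lambda,\gamma\mu)$, where $\alpha,\beta,\gamma$ are monomials with signs and $\beta,\gamma$ depend only on $\bx$. This is the freedom of \emph{normalisation}, and so it is enough to treat one admissible system.

\section{Cuts and sections}\label{s:cuts}

\subsection{Sections of a directed graph}

Consider a finite directed graph with weighted edges. A \emph{section} is a set $S$ of vertices meeting every closed directed path. For $p,q\in S$ let $M_S(p,q)$ be the total weight of the directed paths of positive length from $p$ to $q$ with no intermediate vertex in $S$. Such a path cannot repeat an intermediate vertex, so the sum is finite.

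\begin{lemma}\label{l:sec}
The determinant $\det(1-M_S)$ does not depend on the section $S$.
\end{lemma}

\begin{proof}
The union of two sections is a section, so it suffices to compare $S$ with $S\cup\{v\}$, where $v\notin S$. Let $M'$ be the matrix of the larger section. Every closed path through $v$ meets $S$. Hence $M'(v,v)=0$, and a path counted by $M_S$ visits $v$ at most once:
\[
M_S(p,q)=M'(p,q)+M'(p,v)M'(v,q).
\]
In $1-M'$ add $M'(p,v)$ times the row $v$ to each row $p\in S$. The result is
$\left(\begin{smallmatrix}1-M_S&0\\ \ast&1\end{smallmatrix}\right)$.
\end{proof}

\subsection{Cuts and the vertical section}

Mark the point $o_j\in f_j$ at $t=j-\frac12$, midway across the white strip containing the $j$-th rung. For $s_0$ and $s_{\bar0}$ it lies on the top side of the rectangle. The \emph{cut} $c_j$ goes from $o_j$ straight up to the top side, and then along this side to the upper right corner. Give a path on $\Sigma$ a factor
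\begin{itemize}
\item $x_j$ whenever it crosses $c_j$, rightwards on the vertical part or downwards on the horizontal part;
\item $\lambda$ whenever it crosses the horizontal side of the rectangle downwards;
\item $\mu^{-1}$ whenever it crosses the vertical side rightwards.
\end{itemize}
Opposite crossings give the inverse factors. This defines weights on the edges of $L$, and weights $A$ on the edges of $\Gamma$.

Let $P$ consist of the $N$ points of the rows at $t=\frac14$, regarded as vertices of $L$. A directed path of $L$ never moves left, and it moves right after each rung. So every closed directed path has class $(m,n)$ with $n>0$, and $P$ is a section.

\begin{lemma}\label{l:cuts}
The weights $A$ are admissible, and $M_P=\mu^{-1}\cA_u(\lambda,\bx)$.
\end{lemma}

\begin{proof}
The sides of the rectangle are closed curves on $\Sigma$, so they contribute nothing to the weight of a face. The cut $c_j$ contributes $x_j$ to the face $f_j$ where it starts, and $x_j^{-1}$ to the face where it ends. All cuts end at the same point, and $x_1\cdots x_l=1$. Thus every face has the required weight. The other two conditions of admissibility hold by construction.

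Now follow a path from $P$ once around the torus, and let the $j$-th letter be $s_i$ or $s_{\bar\imath}$. At $t=j-\frac12$ the cut $c_j$ crosses the rows $1,\dots,i$, which gives the matrix $h_{i_j}(x_j)$. At $t=j$ the path stays on its row or takes the rung. For $i\neq0$ the rung has weight $1$. For $i=0$ it crosses the horizontal side together with $c_1,\dots,c_j$, so its weight is $\lambda_j$ for $s_0$ and $\lambda_j^{-1}$ for $s_{\bar0}$. This gives $E_{i_j}(\lambda_j)$. The twist gives $\Lambda(\lambda_l)^k=\Lambda(\lambda)^k$, and the vertical side gives $\mu^{-1}$. The product of these factors is $\mu^{-1}$ times (\ref{lax}).
\end{proof}

\subsection{Dimers and the black section}

A closed directed path of $L$ either uses a rung or is a closed row, so $B$ is also a section.

\begin{lemma}\label{l:dimers}
$\det(1-M_B)=Z(A)$.
\end{lemma}

\begin{proof}
The short edges cross no cuts and have weight $1$, while $M_B(b,b')$ is the total weight of the long edges from $b$ to $w_{b'}$. So the entry $(b,b')$ of $1-M_B$ is the sum of $\pm A_e$ over all edges joining $b$ to $w_{b'}$, with plus for a short edge and minus for a long one. The terms of the expanded determinant are therefore $\pm A(D)$, one for each dimer configuration $D$.

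The cycle $D-D_0$ is a union of, say, $d$ disjoint simple closed curves. A curve with $r$ long edges is an $r$-cycle of the permutation defined by $D$, and it uses $r$ minus signs. It contributes $(-1)^{r-1}(-1)^r=-1$, so the sign of $D$ is $(-1)^d$.

Each curve follows a closed directed path of $L$, and hence winds to the right a positive number of times. Disjoint non-contractible simple closed curves on a torus have the same primitive class up to sign \cite[sect.~1.2]{FaM}, and here the signs agree. Thus the class $(m,n)$ of $D-D_0$ is $d$ times a primitive vector. So $d$ is even exactly when both $m$ and $n$ are even, that is, $d\equiv mn+m+n\pmod 2$.
\end{proof}

\section{Comparison of the integrable systems}\label{s:main}

\subsection{Spectral curves and line bundles}\label{ss:thm}

We can now state \cite[Theorem~2]{FM}, with the normalisation made explicit.

\begin{theorem}
For every word $u=s_{i_1}\cdots s_{i_l}\Lambda^k$, the polynomial $\det(\cA_u(\lambda,\bx)-\mu)$ is, up to normalisation, the face partition function of $\Gamma_u$ with face weights $\bx$. For the admissible weights $A$ given by the cuts,
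\[
\det(\cA_u(\lambda,\bx)-\mu)=(-\mu)^N\sum_D(-1)^{Q(D)}A(D).
\]
\end{theorem}

\begin{proof}
By Lemmas \ref{l:cuts}, \ref{l:sec} and \ref{l:dimers}, in this order,
\[
(-\mu)^{-N}\det(\cA_u-\mu)=\det(1-M_P)=\det(1-M_B)=Z(A).\qedhere
\]
\end{proof}

The same argument identifies the line bundles. Suppose, here and in sect.~\ref{ss:poisson}, that all faces of the Thurston diagram are discs. A face of $\Gamma$ with $2r$ sides has $r$ black corners. Exactly one of them lies between two long edges, namely the tail of the rung bounding the face on the left. So the face has $r+1$ long sides, and the product of our signs around it is $(-1)^{r+1}$. This is Kasteleyn's condition, so $1-M_B$ is the discrete Dirac operator of \cite[sect.~5.5]{FM}. The row operations in Lemma~\ref{l:sec} identify its kernel with that of $\cA_u-\mu$, by maps whose entries are Laurent polynomials.

\subsection{Poisson brackets}\label{ss:poisson}

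Both brackets have the form $\{x_f,x_g\}=\varepsilon^{fg}x_fx_g$. We record such a bracket by the bivector $\sum_{f<g}\varepsilon^{fg}f\wedge g$ in the vector space spanned by the faces. Each of the two bivectors is a sum over the letters of $u$. For a given letter, let $F$ and $F'$ be the faces to the left and to the right of its rung, and put $\delta=F'-F$. Let $U$ and $V$ be the faces at the same value of $t$ in the neighbouring white strips above and below.

On the group side we use the formula of V.~Fock and A.~Goncharov for the $r$-matrix bracket in the coordinates $\bx$ (see \cite{FG}, and \cite{W} for Kac--Moody groups), as is done in \cite{FM}. It says that a letter contributes
\begin{equation}\label{chord}
\pm\Bigl(F\wedge F'+\tfrac12\,\delta\wedge(U+V)\Bigr),
\end{equation}
with plus for $s_i$ and minus for $s_{\bar\imath}$. The bracket of \cite{GK} is given by the quiver dual to $\Gamma$, with arrows going counterclockwise around the black vertices. An arrow $f\to g$ contributes $f\wedge g$, so the three arrows around the black vertex of a letter give
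\begin{equation}\label{triangle}
F\wedge F'+\delta\wedge U\quad\text{for }s_i,\qquad
-(F\wedge F'+\delta\wedge V)\quad\text{for }s_{\bar\imath}.
\end{equation}

\begin{proposition}\label{p:poisson}
The two Poisson brackets coincide.
\end{proposition}

\begin{proof}
For both kinds of letter, (\ref{triangle}) minus (\ref{chord}) equals $\frac12\delta\wedge(U-V)$. Let $g_i(t)$ be the face just below row $i$ at the abscissa $t$, and put $\omega(t)=\sum_{i\in\mathbb Z/N\mathbb Z}g_{i+1}(t)\wedge g_i(t)$. At a letter $\omega$ jumps by $\delta\wedge(U-V)$, and the twist does not change it. The jumps around the torus add up to zero.
\end{proof}

\subsection{Newton polygons}

Direct the odd curves of the Thurston diagram to the right and the even ones to the left. Opening each triple point into a small triangle around the black vertex turns these curves into the zig-zag paths of $\Gamma$. Their classes, ordered by direction, form the boundary of the \emph{Newton polygon} of $\Gamma$. A graph whose faces are discs is \emph{minimal} if the lifts of its zig-zag paths to the plane are not closed, have no self-intersections, and no two of them pass through two common crossings in the same order.

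We recall from \cite{GK} that a minimal graph defines an integrable system, and that minimal graphs with the same polygon define systems isomorphic by a cluster transformation. So it remains to find one suitable word for each polygon. The construction is that of \cite[sect.~6]{FM}, carried out with straight lines.

\begin{proposition}\label{p:polygon}
Every convex lattice polygon $\Delta$ of nonzero area is, in a suitable lattice basis, the Newton polygon of a minimal graph $\Gamma_u$, where $u$ has the least length in its conjugacy class.
\end{proposition}

\begin{proof}
Choose a basis in which no side of $\Delta$ is vertical, and divide the boundary into primitive vectors. Those pointing right add up to a vector going $N$ steps to the right and $k$ steps down, and so do the negatives of those pointing left. Here $N\geq2$, since the area is nonzero. For each of these two families draw closed straight lines on $\mathbb R^2/\mathbb Z^2$ in general position, one for each vector. Read from left to right, each family is a wiring diagram on $N$ wires, that is, a word in adjacent transpositions followed by a twist. Smoothing the crossings preserves the total homology class, so both twists are $\Lambda^k$. Write the first word $u_+$ in the letters $s_i$ and the second word $u_-$ in the letters $s_{\bar\imath}$, and put $u=u_+u_-\Lambda^k$.

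The letter $s_i$ exchanges two neighbouring odd curves and keeps the even ones in place, and $s_{\bar\imath}$ does the opposite. So the odd curves of $u$ reproduce the first family and the even curves the second, and the polygon is $\Delta$. No face of the diagram is an annulus, since otherwise all the curves would be parallel to it. All lifts are graphs of functions of $t$, so they are neither closed nor self-intersecting. Two lifts of the same parity cross at most once, as straight lines do. Two lifts of different parity pass through their crossings in opposite orders. Hence $\Gamma_u$ is minimal.

The number of letters of $u$ is the sum of $|\det(v,v')|$ over the pairs of vectors from the same family. The curves correspond to the cycles of the two affine permutations which make up $u$, so their intersection indices $\det(v,v')$ depend only on the conjugacy class. In any word from this class each letter gives one crossing of curves of the same parity. The sum is therefore a lower bound for the length of that word.
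\end{proof}

By the Theorem and Proposition~\ref{p:poisson}, the system of a word is the dimer system of its graph, with the same coordinates, bracket and Hamiltonians. By Proposition~\ref{p:polygon}, every Goncharov--Kenyon system arises in this way. It does so for infinitely many $N$, because the width of $\Delta$ is unbounded as the basis varies. There are also words of least length whose graphs are not minimal, see \cite[sect.~8.3]{FM} and \cite{GG}; the Theorem applies to them as well.

\section{Example}\label{s:ex}

Take $N=2$ and $u=s_0s_1s_0\Lambda$, with $\bx=(x,y,z)$ and $xyz=1$. Reading the paths off fig.~\ref{fig}, we get
\[
M_P=\frac1\mu\begin{pmatrix}\lambda y&y+\lambda y\\ \lambda+\lambda^2xy&\lambda+\lambda xy+\lambda^2xy\end{pmatrix},
\qquad
M_B=\begin{pmatrix}0&\lambda xy&1\\ 1/\mu&0&1\\ \lambda/\mu&\lambda y/\mu&0\end{pmatrix}.
\]
Both sections give
\[
\det(1-M)=1-\frac{\lambda}{\mu}(1+y+xy)-\frac{\lambda^2}{\mu}\,xy-\frac{\lambda}{\mu^2}\,y .
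\]
The six terms are the six dimer configurations. The first is $D_0$, and each of the others differs from it by a single curve, of class $(1,1)$, $(2,1)$ or $(1,2)$. Multiplying by $\mu^2$, we recover the characteristic polynomial found in \cite[sect.~8.1]{FM}.

\end{document}
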